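\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{enumitem}
\setlist{itemsep=1pt,topsep=2pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\win}[1]{\langle #1\rangle}
\DeclareMathOperator{\LCS}{LCS}
\DeclareMathOperator{\del}{del}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\word}{word}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\est}{est}

\begin{document}
\title{Testing Dyck languages with $\tilde O(n^{2/5})$ queries}
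\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the number of queries needed to tell a well-balanced string of $n$ parentheses of $m\ge 2$ types from a string that is $\eps$-far, in Hamming distance, from all such strings.

For every constant $\delta>0$, a tester with $O(n^{2/5+\delta})$ queries was given in [Fischer, Magniez and Starikovskaya, SODA 2018]. Its dependence on $\eps$ was reduced to $(1/\eps)^{O(\log(1/\delta))}$ in [Strauss, 2026]. That paper and [Jackman, Palit and Raskhodnikova, 2026] also proved a lower bound of $\Omega(n^{2/5})$, and one of $\Omega(\sqrt n)$ for non-adaptive testers.

We give a tester with $n^{2/5}\cdot(\eps^{-1}\log n)^{O(1)}$ queries. This removes the factor $n^{\delta}$, makes the dependence on $\eps$ a fixed polynomial, and determines the query complexity of Dyck languages up to polylogarithmic factors. The tester is built on a recursion of depth $O(\log\log n)$ that loses only an absolute constant factor per level. We also raise the non-adaptive lower bound to $\Omega(\sqrt{n\log n})$. Both results hold for Truestring Equivalence as well.
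\end{abstract}

\section{Introduction}
\subsection{Background}
A property tester~\cite{RS96,GGR98} reads a few characters of its input. It has to accept inputs that have a given property and reject inputs that are far from having it. Alon, Krivelevich, Newman and Szegedy~\cite{AKNS01} brought this question to formal languages. They proved that the number of queries can be made independent of the length $n$ for every regular language and for the Dyck language $D_1$, but not for $D_2$. Here $D_m$ is the set of well-balanced strings of parentheses of $m$ types.

For $m\ge2$ and constant distance parameter $\eps$, Parnas, Ron and Rubinfeld~\cite{PRR03} placed the complexity of testing $D_m$ between $\tilde\Omega(n^{1/11})$ and $\tilde O(n^{2/3})$. Fischer, Magniez and Starikovskaya~\cite{FMS18} improved these bounds to $\Omega(n^{1/5})$ and $O(n^{2/5+\delta})$, for any constant $\delta>0$. Their lower bound goes through \textsc{Truestring equivalence}, the problem of deciding whether two strings agree once their dummy characters are deleted.

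Recently Strauss~\cite{Str26} and, independently, Jackman, Palit and Raskhodnikova~\cite{JPR26} proved that $\Omega(n^{2/5})$ queries are necessary, and that non-adaptive testers need $\Omega(\sqrt n)$. Strauss also gave a non-adaptive tester with $O(n^{1/2+\delta})$ queries. In the adaptive case she lowered the cost of the tester of~\cite{FMS18} from $(1/\eps)^{\mathrm{poly}(1/\delta)}n^{2/5+\delta}$ to $(1/\eps)^{O(\log(1/\delta))}n^{2/5+\delta}$. To our knowledge this is the best upper bound to date.

\subsection{Motivation and our results}
The exponent $2/5$ is thus the right one, but the known testers only approach it, and their degree in $1/\eps$ grows without bound as they do. The reason lies in their recursion. At each level the tester has to rule out every possible shift between two substrings, and it does so by repeating the next level a logarithmic number of times. Getting rid of $n^\delta$ takes $\Theta(\log\log n)$ levels, at which point these repetitions alone multiply to $2^{\Theta((\log\log n)^2)}$. Each level also contributes a power of $1/\eps$. We show that neither loss is necessary.

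\begin{enumerate}
\item There is an absolute constant $C$ such that, for all $m$ and $\eps$, the language $D_m$ has an $\eps$-tester with $O(n^{2/5}(\eps^{-1}\log n)^{C})$ queries (Theorem~\ref{th:main}). The same holds for \textsc{Truestring equivalence} (Corollary~\ref{cor:true}). Together with~\cite{Str26,JPR26}, this shows that both problems have complexity $\tilde\Theta(n^{2/5})$ for $m\ge2$ and every small enough constant $\eps$.
\item Non-adaptive testers for either problem need $\Omega(\sqrt{n\log n})$ queries (Theorem~\ref{th:lower}). Hence the bound $\Omega(\sqrt n)$ of~\cite{Str26,JPR26} is not tight.
\end{enumerate}

Our constant $C$ is large, and we have not tried to reduce it. We do not determine whether $O(n^{2/5})$ adaptive queries suffice, nor whether $\tilde O(\sqrt n)$ non-adaptive queries do.

\subsection{Overview of the paper}
\paragraph{The tester.}
Sections~\ref{sec:prelim} and~\ref{sec:tester} reduce the problem to comparing the excess parentheses of two substrings. As in~\cite{PRR03,FMS18}, about $n^{2/5}$ random queries locate the partner of a parenthesis up to an error of about $n^{4/5}$. What remains is to compare two windows of $\ell\approx n^{4/5}$ excess parentheses that are slightly misaligned. Section~\ref{sec:window} does this with $\tilde O(\sqrt\ell)$ queries, and is the core of the paper.

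\textit{Tree distance.} We cut a window recursively into shorter windows, called its children, and define a distance between windows by shifting one list of children against the other. This is a variant of the tree distance of Andoni, Krauthgamer and Onak~\cite{AKO10}. Our shifts are cyclic, so the triangle inequality holds exactly.

\textit{Unbalanced sketches.} The birthday-paradox recursion of Batu et al.~\cite{Batu03} and of~\cite{FMS18} estimates this distance with a little more than $\sqrt\ell$ queries to each window. It can be unbalanced: we may spend a polynomial factor more on one window and the same factor less on the other. When one window is compared with many, this saves a polynomial factor, which pays for all the repetitions inside the estimate.

\textit{A recursion without repetition.} We choose a few children of the right window as \emph{pivots}. If most children of the left window are near a pivot, we compare the two windows through the pivots, using unbalanced sketches only. Otherwise we sample left children in proportion to their distance from the pivots. A child that is far from all pivots has few near neighbours, so a \emph{single} recursive call, with a constant expected number of collisions per shift, yields a short list of candidate shifts. Unbalanced sketches then check each candidate. The number of queries, the approximation ratio and the success probability each lose an absolute constant per level, hence a polylogarithmic factor in total.

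Pivots and the triangle inequality were used to approximate edit distance by Boroujeni et al.~\cite{BEGHS18}. The dichotomy between dense and sparse substrings, where matches of sparse ones suggest alignments to be checked, is due to Chakraborty et al.~\cite{CDGKS18}, and it is applied recursively in~\cite{KS20,BR20}. Those algorithms read their whole input and aim to save time. What we add is the combination of this dichotomy with unbalanced sketches and weighted sampling, which keeps the number of queries at the birthday bound.

\paragraph{The lower bound.}
As in~\cite{Str26,JPR26}, the hard inputs of Section~\ref{sec:lower} have a uniformly random misalignment. Those works show that a tester is unlikely to query any pair of matching characters. We let it query $\Theta(\log n)$ such pairs, and show by a second moment computation that it still cannot single out the true shift.

\section{Preliminaries}\label{sec:prelim}
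\subsection{Basic definitions and a reduction}
Throughout, $n$ is the input length and $\log$ is to base $2$. We assume that $n$ exceeds a suitable absolute constant, since shorter inputs can be read in full. The notation $\tilde O$, $\tilde\Omega$, $\tilde\Theta$ hides powers of $\log n$, and all exponents written $O(1)$ are absolute constants.

\begin{definition}[$\eps$-tester]
An input is \emph{$\eps$-far} from a language if more than an $\eps$ fraction of its characters must be changed to obtain a member. An \emph{$\eps$-tester} accepts members and rejects $\eps$-far inputs, each with probability at least $2/3$. It is \emph{non-adaptive} if it chooses all its queries before seeing any answer.
\end{definition}

In \textsc{$D_m$-membership$(n)$} the input is a string of $n$ parentheses, with $n$ even, and the language is $D_m$. In \textsc{Truestring equivalence$(n)$} the input is a pair of strings in $\{0,1,\diamond\}^n$, and the language consists of the pairs that become equal when every $\diamond$ is deleted.

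Let $\LCS(p,q)$ be the length of a longest common subsequence of $p$ and $q$. For words of the same length $\ell$ put $\del(p,q)=1-\LCS(p,q)/\ell$. This is the insertion-deletion distance divided by $2\ell$, so it is a metric. We write $p\approx_a q$ if $p$ and $q$ can be made equal by removing at most $a$ letters from each end of each word.

\begin{observation}\label{obs:approx}
If $p\approx_a q$ then $\del(p,q)\le 2a/\ell$. If moreover $q\approx_b q'$, then $p\approx_{a+b}q'$.
\end{observation}
For the second statement, intersect the two retained parts of $q$.

\begin{definition}[Walks and records]
A \emph{walk} $X$ is a string in which every character has a step in $\{-1,0,1\}$, and every character with step $1$ has a label. The \emph{height} $g_X(t)$ is the sum of the first $t$ steps. The \emph{record word} $\rec(X)$ has length $\max_{t\ge0} g_X(t)$, and its $z$-th letter is the label of the character at which the height first reaches $z$.

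For two walks $X,Y$, let $\kappa=\min\{|\rec(X)|,|\rec(Y)|\}$, and let $u,v$ be the prefixes of length $\kappa$ of their record words. The \emph{defect} of the pair is $f(X,Y)=\kappa-\LCS(u,v)$.
\end{definition}

Let $T$ be a string of $n$ parentheses, and let $h(t)$ be the number of opening minus the number of closing parentheses among the first $t$. Matching parentheses with a stack, while ignoring types, gives the \emph{canonical pairs} of $T$. The positions that remain unmatched are \emph{excess}, and their number is $e(T)=h(n)-2\min_{t\ge0}h(t)$.

For a power of two $x<n$, a \emph{split of scale $x$} is a pair of intervals
\[
L=\bigl(2ax,(2a+1)x\bigr],\qquad R=\bigl((2a+1)x,(2a+2)x\bigr]\cap[1,n],
\]
where $a\ge0$ is an integer and $R\neq\emptyset$. There are $\lceil\log n\rceil$ scales and at most $n/x$ splits of scale $x$. Any two positions are separated by exactly one split.

A split $I=(L,R)$ defines two walks. The walk $X_I$ reads $L$ from right to left, with step $1$ for opening and $-1$ for closing parentheses. The walk $Y_I$ reads $R$ from left to right, with the opposite steps. A parenthesis of type $c$ at position $t$ has label $(c,t\bmod 2)$ if it is opening and $(c,(t+1)\bmod 2)$ if it is closing. Equal labels therefore mean equal types and an even number of positions in between. This parity condition also appears in~\cite{FMS18}.

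\begin{lemma}\label{lm:reduction}
If $T\in D_m$, then $e(T)=0$ and $f(X_I,Y_I)=0$ for all splits $I$. In general, the Hamming distance from $T$ to $D_m$ is at most $e(T)+2\sum_I f(X_I,Y_I)$.
\end{lemma}
\begin{proof}
The records of $X_I$ are the opening parentheses of $L$ that are not matched inside $L$, and the records of $Y_I$ are the closing parentheses of $R$ that are not matched inside $R$. So the canonical pairs separated by $I$ join the $z$-th record of $X_I$ to the $z$-th record of $Y_I$, for $z=1,\dots,\kappa$. This gives the first statement.

For the second, replace the canonical pairs of each split by the pairs of a longest common subsequence of the two prefixes of length $\kappa$. The new pairs of one split are nested. We claim that new pairs of different splits $I,I'$ do not cross. Either the two splits occupy disjoint intervals, and the claim is clear, or one of them, say $I'$, lies within one side of the other. In that case the new pairs of $I'$ lie in the interval spanned by the outermost canonical pair of $I'$. Every position of that interval is canonically matched inside it, so it contains no endpoint of a new pair of $I$. The claim follows.

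Exactly $e(T)+2\sum_If(X_I,Y_I)$ positions are now unpaired. Group them by the innermost pair that encloses them, with one more group for those that no pair encloses. Each pair encloses an even number of positions and $n$ is even, so each group has even size. Overwriting each group with $(_0\,)_0\,(_0\,)_0\cdots$ gives a member of $D_m$.
\end{proof}

\subsection{Height preprocessing}
Estimating heights by sampling is the starting point of~\cite{PRR03,FMS18}. We use it in the following form.

\begin{lemma}\label{lm:height}
Let $X$ be a walk of length at most $x\le n$, and let $\Delta>0$. With $\lceil30(x/\Delta)^2\ln n\rceil$ queries one can compute a function $\hat g$ that, with probability at least $1-n^{-10}$, satisfies $|\hat g(t)-g_X(t)|\le\Delta$ for all $0\le t\le|X|$.
\end{lemma}
\begin{proof}
Sample that many positions independently and uniformly. Let $\hat g(t)$ be $|X|$ times the average of the sampled steps, where a step at a position beyond $t$ counts as $0$. By Hoeffding's inequality a given $t$ fails with probability at most $2n^{-15}$. For an empty walk put $\hat g(0)=0$.
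\end{proof}

When the conclusion holds we call $\hat g$ \emph{accurate with precision $\Delta$}.

Each walk below is designated as \emph{left} or \emph{right}, and its substrings inherit this designation. Let $X^\infty$ be $X$ followed by infinitely many steps $1$, which carry the new label $\#_L$ if $X$ is left and $\#_R$ if $X$ is right. The \emph{window} $X\win{z,\ell}$ consists of letters $z+1,\dots,z+\ell$ of $\rec(X^\infty)$.

Extend $\hat g$ to $X^\infty$ by $\hat g(|X|+t)=\hat g(|X|)+t$, and let $\tau(z)$ be the least $t\ge0$ with $\hat g(t)\ge z$. Define $\cut(X,z,H)$ as the substring of $X$, possibly empty, formed by its positions in $(\tau(z),\tau(z+H)]$.

\begin{lemma}\label{lm:cut}
Let $\hat g$ be accurate with integer precision $\Delta$, and let $X'=\cut(X,z,H)$ for integers $z,H\ge0$. If $o\ge0$, $\ell>4\Delta$ and $o+\ell\le H$, then $X'\win{o,\ell}\approx_{3\Delta}X\win{z+o,\ell}$.
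\end{lemma}
\begin{proof}
Let $g$ be the height of $X^\infty$, and put $a=\tau(z)$ and $b=\tau(z+H)$. The walk $X'^\infty$ begins with positions $(a,b]$ of $X^\infty$. For $t<a$ we have $g(t)<z+\Delta$, so $g\le z+\Delta$ on $[0,a]$. Also $g(a)\ge z-\Delta$ and $g(b)\ge z+H-\Delta$.

Let $2\Delta<y\le H-2\Delta$. Then $z+\Delta<g(a)+y\le g(b)$, so $g$ reaches $g(a)+y$ for the first time inside $(a,b]$. Hence letter $y$ of $\rec(X'^\infty)$ is letter $g(a)+y$ of $\rec(X^\infty)$. Remove $2\Delta$ letters from each end of $X'\win{o,\ell}$. Since $|g(a)-z|\le\Delta$, what remains is $X\win{z+o,\ell}$ with at most $3\Delta$ letters removed from each end.
\end{proof}

\section{A tester for \textsc{$D_m$-membership}}\label{sec:tester}
By Lemma~\ref{lm:reduction}, it is enough to estimate $e(T)$ and to look for splits with a large defect. The second task is the following problem.

\begin{quote}
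\textsc{Record matching$(x,\beta)$}\\
Input: A left walk $X$ and a right walk $Y$, of length at most $x\le n$\\
Output: Accept if $f(X,Y)=0$; reject if $f(X,Y)>\beta x$
\end{quote}

\begin{theorem}\label{th:record}
For $0<\beta<1$, \textsc{Record matching$(x,\beta)$} can be solved with error at most $1/n$ and an expected number of $x^{2/5}(\beta^{-1}\log n)^{O(1)}$ queries.
\end{theorem}

\begin{algorithm}
\caption{\textsc{$D_m$-membership$(n)$}}\label{alg:main}
Input: String $T$ of length $n$, parameter $\eps$
\begin{enumerate}
\item If $\eps<n^{-1/10}$, read $T$, answer exactly, and stop
\item Compute an estimate $\hat h$ of $h$ with precision $\Delta=\eps n/12$; reject if $|\hat h(n)|>\Delta$ or $\min_t\hat h(t)<-\Delta$
\item Let $\beta=\eps/(8\lceil\log n\rceil)$. For each scale $x$, pick $\lceil3/\beta\rceil$ random splits $I$ of scale $x$ and run \textsc{Record matching$(x,\beta)$} on $(X_I,Y_I)$
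\item Accept if all these calls accept, and reject otherwise
\end{enumerate}
\end{algorithm}

We prove Theorem~\ref{th:record} in Section~\ref{sec:record}. In Section~\ref{sec:mainproof} we analyse Algorithm~\ref{alg:main} and obtain our main result and its corollary.

\begin{theorem}\label{th:main}
There is an absolute constant $C$ such that, for all $m\ge1$ and $0<\eps<1$, \textsc{$D_m$-membership$(n)$} has an $\eps$-tester with query complexity $O(n^{2/5}(\eps^{-1}\log n)^C)$.
\end{theorem}

\begin{corollary}\label{cor:true}
\textsc{Truestring equivalence$(n)$} has an $\eps$-tester with the same query complexity.
\end{corollary}

\subsection{Record matching (proof of Theorem~\ref{th:record})}\label{sec:record}
Given $0<\gamma<1$, put $r_0=\lceil4\log\log n\rceil$ and let $\eta$ be the largest power of two with
\begin{equation}\label{eq:eta}
\eta\le\frac{\gamma}{100\,r_0\,10^{r_0}}.
\end{equation}
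Then $1/\eta=(\gamma^{-1}\log n)^{O(1)}$. We use a subroutine for the following problem, where $\ell\le n^{4/5}$ is a power of two.

\begin{quote}
\textsc{Window matching$(\ell,\gamma)$}\\
Input: A left walk $X$ and a right walk $Y$, of length at most $\min\{n,\ell/\gamma\}$\\
Output: Accept if $X\win{0,\ell}\approx_{7\eta\ell}Y\win{0,\ell}$; reject if $\del(X\win{0,\ell},Y\win{0,\ell})>\gamma$
\end{quote}

The next theorem is proved in Section~\ref{sec:window}.

\begin{theorem}\label{th:window}
\textsc{Window matching$(\ell,\gamma)$} can be solved with error at most $1/n^2$ and an expected number of $\sqrt\ell\,(\gamma^{-1}\log n)^{O(1)}$ queries.
\end{theorem}

To solve \textsc{Record matching$(x,\beta)$}, put $\gamma=\beta/6$. If $x<\eta^{-5}$ we read both walks. Otherwise let $\ell$ be the largest power of two not exceeding $x^{4/5}$. Then $\Delta=\eta\ell$ is an integer and $2\ell\le\gamma x$.

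Estimate the heights of $X$ and $Y$ with precision $\Delta$. Let $\hat\kappa$ be the smaller of the two maximal estimated heights, taken over the unpadded walks, and let $J=\max\{0,\lfloor(\hat\kappa-\Delta)/\ell\rfloor\}$. For $0\le j<J$ put $X_j=\cut(X,j\ell,\ell)$ and $Y_j=\cut(Y,j\ell,\ell)$. Call $j$ \emph{long} if $X_j$ or $Y_j$ has length more than $\ell/\gamma$. If $J=0$, accept. Otherwise pick $\lceil2\gamma^{-1}\ln n\rceil$ random indexes $j$, run \textsc{Window matching$(\ell,\gamma)$} on $(X_j,Y_j)$ for those that are not long, and accept if no call rejects.

\paragraph{Correctness.}
The number of calls is at most $1/\eta\le n^{1/5}$. So, except with probability $1/(2n)$, both estimates are accurate and every call answers correctly. Assume this. Then $|\hat\kappa-\kappa|\le\Delta$, which gives $0\le\kappa-J\ell\le2\ell$. By Lemma~\ref{lm:cut},
\[
X_j\win{0,\ell}\approx_{3\Delta}X\win{j\ell,\ell}\qquad\text{and}\qquad Y_j\win{0,\ell}\approx_{3\Delta}Y\win{j\ell,\ell}.
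\]
If $f(X,Y)=0$, then $X_j\win{0,\ell}\approx_{6\Delta}Y_j\win{0,\ell}$ for all $j<J$, and we accept.

Suppose now that $f(X,Y)>6\gamma x$. Call $j$ \emph{bad} if it is not long and $\del(X_j\win{0,\ell},Y_j\win{0,\ell})>\gamma$. Concatenating common subsequences of windows gives
\[
f(X,Y)\le2\ell+\ell\sum_{j<J}\del\bigl(X\win{j\ell,\ell},Y\win{j\ell,\ell}\bigr).
\]
The $X_j$ are disjoint, as are the $Y_j$, so at most $2\gamma x/\ell$ indexes are long. An index that is neither long nor bad contributes at most $\gamma+12\eta\le2\gamma$ to the sum, and $J\ell\le x$. Thus $f(X,Y)\le5\gamma x+\ell b$, where $b$ is the number of bad indexes. It follows that $b>\gamma x/\ell\ge\gamma J$, and we miss all bad indexes with probability at most $n^{-2}$.

\paragraph{Complexity.}
The height estimates take $O(\eta^{-2}x^{2/5}\log n)$ queries, and $\sqrt\ell\le x^{2/5}$. Theorem~\ref{th:record} now follows from Theorem~\ref{th:window}.\qed

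\subsection{Analysis (proof of Theorem~\ref{th:main} and Corollary~\ref{cor:true})}\label{sec:mainproof}
If Step 1 applies, it makes $n\le\eps^{-10}$ queries. Otherwise Algorithm~\ref{alg:main} makes $O(\eps^{-1}\log^2n)=o(n)$ calls, so with probability $1-o(1)$ they all answer correctly and $\hat h$ is accurate. In that case every $T\in D_m$ is accepted, by Lemma~\ref{lm:reduction}.

Let $T$ be $\eps$-far from $D_m$. If it passes Step 2, then $e(T)\le6\Delta=\eps n/2$. By Lemma~\ref{lm:reduction} the defects add up to more than $\eps n/4$, so at some scale $x$ they add up to more than $2\beta n$. Splits with defect at most $\beta x$ account for at most $\beta n$ of this, and no defect exceeds $x$. So more than a $\beta$ fraction of the splits of scale $x$ have defect above $\beta x$. Step 3 misses them with probability at most $e^{-3}$.

The expected number of queries is $n^{2/5}(\eps^{-1}\log n)^{O(1)}$. Stopping the algorithm at ten times this bound adds at most $1/10$ to the error. This proves Theorem~\ref{th:main}.

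For the corollary, give $\diamond$ step $0$, and give each bit step $1$ and itself as a label. The record words are then the two truestrings. Estimate their lengths with precision $\eps n/8$, reject if the estimates differ by more than $\eps n/4$, and otherwise run \textsc{Record matching$(n,\eps/4)$}. Equivalent pairs are accepted. Conversely, if the lengths differ by at most $\eps n/2$ and the defect is at most $\eps n/4$, then turning at most $\eps n$ bits into $\diamond$ makes the pair equivalent. The query bound is made worst-case as above.\qed

\section{Algorithm for \textsc{Window matching}}\label{sec:window}
With $r_0$ and $\eta$ as in~\eqref{eq:eta}, put
\[
E=\frac1\eta,\qquad \Lambda=\frac{2^{r_0}}{\gamma\eta},\qquad \xi=\frac{\eta}{2r_0},\qquad k=\lceil10\,\xi^{-2}\ln n\rceil,\qquad \Gamma=100\,kE^2\Lambda^2.
\]
Then $\Gamma=(\gamma^{-1}\log n)^{O(1)}$. If $\ell\le\Gamma^{1000}$ we read both walks and accept exactly when the distance $\del$ between the two windows is at most $\gamma$. From now on $\ell>\Gamma^{1000}$.

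Starting from $\ell$, repeatedly divide the current number $y$ by $2^{\lfloor(\log y)/5\rfloor}$ until it is at most $\Gamma^{1000}$. Name the resulting powers of two $\ell=\ell_r>\dots>\ell_1>\ell_0$, and put
\[
B_i=\ell_i/\ell_{i-1},\qquad \sigma_i=\eta\ell_i,\qquad N_i=EB_i=\ell_i/\sigma_{i-1}.
\]

\begin{lemma}\label{lm:scales}
We have $r\le r_0$, $\ell_0\ge E$ and $\ell_1\le\Gamma^{1250}$. Moreover $\Gamma^{32i}\le B_i\le\ell_i^{1/5}$ for $i\ge1$, and $B_i\le B_{i-1}^{4/3}$ for $i\ge2$.
\end{lemma}
\begin{proof}
Let $\lambda_i=\log\ell_i$. For $i\ge1$ we have $\lambda_i>1000\log\Gamma>100$. Hence $\lambda_i/6\le\log B_i\le\lambda_i/5$, that is, $\frac45\lambda_i\le\lambda_{i-1}\le\frac56\lambda_i$. This gives the bounds on $\ell_0$ and $\ell_1$. It also gives $(6/5)^r\le\log n$, so $r\le r_0$. Next, $\lambda_i\ge(6/5)^{i-1}\lambda_1\ge i\lambda_1/5$, so $\log B_i\ge i\lambda_1/30\ge32i\log\Gamma$. Finally, $\frac43\log B_{i-1}\ge\frac43(\frac4{25}\lambda_i-1)\ge\lambda_i/5$ for $i\ge2$.
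\end{proof}

In particular $\sigma_i$ is an integer, and for $i\ge1$ it is a multiple of $\ell_{i-1}$.

\subsection{Tree distance}\label{sec:tree}
\paragraph{Segments.}
The input walks $X$ and $Y$ are the \emph{segments} of level $r$. To \emph{open} a segment $S$ of level $i\ge1$ means to estimate its heights with precision $\sigma_{i-1}$. This defines $2B_i$ segments of level $i-1$, its \emph{subsegments}
\[
S_b=\cut(S,\,b\ell_{i-1},\,2\ell_{i-1}),\qquad 0\le b<2B_i.
\]
A subsegment of length more than $\Lambda\ell_{i-1}$ is \emph{erased}, which means that it is replaced by the empty walk. Every segment of level $i$ thus has length at most $\Lambda\ell_i$, and by Lemma~\ref{lm:height} opening it takes at most $\Gamma B_i^2$ queries. Segments with different index sequences count as different, even if they are equal as strings.

We imagine that the random samples for all segments are drawn in advance, so that the whole hierarchy is a fixed object. The algorithm pays only for the segments that it opens or reads.

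\paragraph{Nodes.}
A segment $S$ of level $i$ carries $E$ \emph{nodes} $W=(S,a)$, one for each offset $a\in\{0,\sigma_i,\dots,\ell_i-\sigma_i\}$. We put $\word(W)=S\win{a,\ell_i}$, and we say that $W$ is left, right or erased if $S$ is. For $i\ge1$ the node $W$ has $N_i$ \emph{children}
\[
W_j=\bigl(S_{\lfloor z/\ell_{i-1}\rfloor},\ z\bmod\ell_{i-1}\bigr),\qquad\text{where } z=a+j\sigma_{i-1}\text{ and }0\le j<N_i.
\]
The children of $W$ are exactly the nodes carried by $B_i$ consecutive subsegments of $S$. A node is a child of at most $E$ nodes.

There are at most $4E\cdot2^r\ell/\ell_0\le n$ nodes in all. So all height estimates are accurate except with probability $n^{-9}$, and we assume in the rest of this subsection that they are. Lemma~\ref{lm:cut} then gives, for every child that is not erased,
\begin{equation}\label{eq:child}
\word(W_j)\approx_{3\sigma_{i-1}}S\win{a+j\sigma_{i-1},\ell_{i-1}}.
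\end{equation}
For $j\le N_i-E$, the right-hand side is the substring of $\word(W)$ of length $\ell_{i-1}$ that starts after $j\sigma_{i-1}$ letters.

\begin{definition}[Tree distance]
For $s\in\Z_N$ let $\|s\|$ be the least absolute value of a representative of $s$. For a matrix $F$ indexed by $\Z_N\times\Z_N$ put
\[
\val(F)=\min_{s\in\Z_N}\Bigl(\frac{\|s\|}N+\frac1N\sum_{j\in\Z_N}F(j,j+s)\Bigr).
\]
For two nodes of level $0$ let $d(W,W')=\del(\word(W),\word(W'))$. For two nodes of level $i\ge1$ let $d(W,W')$ be the value of the matrix $\bigl(d(W_j,W'_{j'})\bigr)_{j,j'\in\Z_{N_i}}$.
\end{definition}

By induction, $d$ takes values in $[0,1]$, is symmetric, and satisfies the triangle inequality on each level. For the last property, add the two optimal shifts. A left node and a right node are at distance $1$ if either is erased, because all level-$0$ words below the erased node consist of a padding letter that the other side never uses.

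The next two lemmas compare $d$ with the distance between words. In their proofs we drop the index $i$ from $N_i$ and $B_i$, and write $\ell'=\ell_{i-1}$ and $\sigma'=\sigma_{i-1}$. We also write $p,q$ for the words of $W,W'$, and $p_j,q_j$ for the corresponding right-hand sides of~\eqref{eq:child}.

\begin{lemma}\label{lm:sound}
For a left node $W$ and a right node $W'$ of level $i$,
\[
\del(\word(W),\word(W'))\le d(W,W')+13i\eta.
\]
\end{lemma}
\begin{proof}
We use induction on $i$, the case $i=0$ being the definition. Let $s$ be an optimal shift, taken as an integer with $|s|=\|s\|$. Call $j$ \emph{inner} if both $j$ and $j+s$ lie in $[0,N-E]$. At most $|s|+E\le|s|+\eta N$ indexes are not inner. For inner $j$,
\[
\del(p_j,q_{j+s})\le d(W_j,W'_{j+s})+13(i-1)\eta+12\eta.
\]
This is trivial if one of the two children is erased. Otherwise it follows from~\eqref{eq:child}, Observation~\ref{obs:approx} and the induction hypothesis.

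As $j$ runs over the inner indexes of one residue class modulo $E$, the $p_j$ are disjoint substrings of $p$, and the $q_{j+s}$ are disjoint substrings of $q$ in the same order. Averaging over the $E$ classes gives $\LCS(p,q)\ge E^{-1}\sum_{j\text{ inner}}\LCS(p_j,q_{j+s})$. Since $E\ell_i=N\ell'$,
\[
\del(p,q)\le\frac{|s|}N+\eta+\frac1N\sum_{j\text{ inner}}\del(p_j,q_{j+s})\le d(W,W')+13i\eta.\qedhere
\]
\end{proof}

For the converse we must account for erasures. Put $\varphi(W)=1$ if $W$ is erased. Otherwise let $\varphi(W)$ be $0$ at level $0$, and the average of $\varphi$ over the children of $W$ at higher levels.

\begin{lemma}\label{lm:complete}
Let $W$ and $W'$ be nodes of level $i$.
\begin{enumerate}[label=(\alph*)]
\item If the segment of $W$ had length $y$ before any erasure, then $\varphi(W)\le2^iy/(\Lambda\ell_i)$.
\item If $\word(W)\approx_{7\sigma_i}\word(W')$, or if $W$ or $W'$ is erased, then
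\[
d(W,W')\le(22i+14)\eta+\varphi(W)+\varphi(W').
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Both parts are clear for erased nodes and at level $0$. We proceed by induction for the other nodes.

(a) Each position of a segment lies in at most two of its subsegments. So the $B$ subsegments that carry the children of $W$ have average length at most $2y/B$ before erasure. Hence $\varphi(W)\le2^{i-1}(2y/B)/(\Lambda\ell')=2^iy/(\Lambda\ell_i)$.

(b) We have $7\sigma_i=7B\sigma'$. There is an integer $t$ with $|t|\le7B\sigma'$ such that $p[y]=q[y+t]$ whenever $7B\sigma'<y\le\ell_i-7B\sigma'$. Let $s$ be an integer nearest to $t/\sigma'$, so that $|s|\le7B$.

Let $7B\le j\le N-E-7B$. Then $0\le j+s\le N-E$, and $p_j$ equals a substring of $q$ whose starting point is within $\sigma'/2$ of that of $q_{j+s}$. So $p_j\approx_{\sigma'}q_{j+s}$. By~\eqref{eq:child}, either one of $W_j,W'_{j+s}$ is erased or $\word(W_j)\approx_{7\sigma'}\word(W'_{j+s})$. The induction hypothesis therefore applies to this pair.

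The other indexes $j$ number at most $14B+E\le15\eta N$, and each contributes a distance of at most $1$. The shift costs $|s|/N\le7\eta$. Averaging over $j$ gives the claim.
\end{proof}

\subsection{Unbalanced sketches}\label{sec:sketch}
The first lemma is the familiar fact that an interval and an arithmetic progression collide under every shift; compare~\cite{Batu03}. We allow the two sets to have different sizes.

\begin{lemma}\label{lm:design}
Let $N\le n$ be a power of two and let $1\le\alpha\le\sqrt N$. There is a random \emph{$\alpha$-design}, consisting of sets $I,J\subseteq\Z_N$ and a function $\est$ on real matrices, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item $|I|\le2k\alpha\sqrt N$ and $|J|\le k\sqrt N/\alpha$, and $\est(F)$ depends only on the entries of $F$ in $I\times J$.
\item $|\est(F)-\est(F')|\le\max_{j,j'}|F(j,j')-F'(j,j')|$.
\item For each fixed $F$ with entries in $[0,1]$, we have $|\est(F)-\val(F)|\le\xi$ with probability at least $1-n^{-18}$.
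\end{enumerate}
\end{lemma}
\begin{proof}
Let $b$ be the least power of two with $b\ge\alpha\sqrt N$; it divides $N$. For $t=1,\dots,k$ choose, independently and uniformly, a cyclic interval $I_t$ of length $b$ and a residue class $J_t$ modulo $b$. Let $I$ and $J$ be their unions. For each $s$ there is a unique $j_t(s)\in I_t$ with $j_t(s)+s\in J_t$. For fixed $s$, the indexes $j_1(s),\dots,j_k(s)$ are independent and uniform in $\Z_N$. Put
\[
\est(F)=\min_s\Bigl(\frac{\|s\|}N+\frac1k\sum_{t=1}^kF\bigl(j_t(s),j_t(s)+s\bigr)\Bigr).
\]
Parts (a) and (b) are immediate. By Hoeffding's inequality, (c) fails with probability at most $2Ne^{-2k\xi^2}\le n^{-18}$.
\end{proof}

For each level $1\le i<r$ and each $\alpha\in\{1,B_{i+1}^{1/8},B_{i+1}^{3/8}\}$, we draw one $\alpha$-design on $\Z_{N_i}$ in advance and use it for all nodes of that level. Lemma~\ref{lm:scales} guarantees $\alpha\le\sqrt{B_i}$.

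A sketch of a node of level $0$ is obtained by reading its segment. To take the \emph{large $\alpha$-sketch} of a node $V$ of level $i\ge1$, open its segment and take the large $1$-sketches of the children $V_j$ with $j\in I$. To take its \emph{small $\alpha$-sketch}, open its segment and take the small $1$-sketches of the children $V_j$ with $j\in J$.

Put $\tilde d^{\,1}=d$ at level $0$. At level $i\ge1$, let $\tilde d^{\,\alpha}(V,V')$ be the result of applying $\est$ to the matrix $\bigl(\tilde d^{\,1}(V_j,V'_{j'})\bigr)$. Finally put $\hat d^{\,\alpha}=\tilde d^{\,\alpha}+\eta/2$. The number $\hat d^{\,\alpha}(V,V')$ can be computed from the large $\alpha$-sketch of $V$ and the small $\alpha$-sketch of $V'$.

\begin{lemma}\label{lm:sketch}
Let $\omega_i=\Gamma^{i+1}\sqrt{\ell_0\ell_i}$. At level $i$, a large $\alpha$-sketch takes at most $\alpha\omega_i$ queries and a small one at most $\omega_i/\alpha$. With probability at least $1-n^{-9}$ over the designs, for all the above $i,\alpha$ and all nodes $V,V'$ of level $i$,
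\begin{equation}\label{eq:sketch}
d(V,V')\le\hat d^{\,\alpha}(V,V')\le d(V,V')+\eta.
\end{equation}
\end{lemma}
\begin{proof}
At level $0$ a sketch takes at most $\Lambda\ell_0\le\omega_0$ queries. Let $i\ge1$. Opening the segment takes at most $\Gamma B_i^2\le\Gamma\sqrt{\ell_i}/\alpha\le\omega_i/(2\alpha)$ queries. Since $2k\sqrt{N_i}\,\omega_{i-1}\le\omega_i/2$, the children take at most $\alpha\omega_i/2$ queries in a large sketch and at most $\omega_i/(2\alpha)$ in a small one.

There are at most $3r$ designs and $n^2$ pairs of nodes. So, with the stated probability, Lemma~\ref{lm:design}(c) holds for every design and every matrix $\bigl(d(V_j,V'_{j'})\bigr)$ of its level. Lemma~\ref{lm:design}(b) and induction then give $|\tilde d^{\,\alpha}-d|\le i\xi\le\eta/2$ at level $i$.
\end{proof}

We call the hierarchy and the designs \emph{good} if all height estimates are accurate and~\eqref{eq:sketch} holds throughout. This fails with probability at most $2n^{-9}$.

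\subsection{Procedure \textsc{Compare}}\label{sec:compare}
The factor $\Gamma^i$ in $\omega_i$ is the loss that we must avoid. Algorithm~\ref{alg:compare} uses sketches only where a power of $B_i$ is saved at the same time.

It receives a set $\cL$ of left nodes and a set $\cR$ of right segments, all of level $i$. By a node \emph{of} $\cR$ we mean a node carried by a segment in $\cR$. It returns a number $U(W,W')$ for every $W\in\cL$ and every node $W'$ of $\cR$. For $i\ge2$ we use the notation
\[
B=B_i,\quad N=N_i,\quad M=\lceil\sqrt B\rceil,\quad \theta=\lceil\Gamma B^{1/4}\rceil,\quad \alpha_1=B^{1/8},\quad \alpha_2=B^{3/8}.
\]
Once a set of pivots of level $i-1$ is chosen, we define, for nodes $V,V'$ of that level,
\begin{align*}
\rho(V)&=\min\Bigl\{1,\ \min_{P\text{ pivot}}\hat d^{\,\alpha_1}(P,V)\Bigr\},\\
\pi(V,V')&=\min\Bigl\{1,\ \min_{P\text{ pivot}}\bigl(\hat d^{\,\alpha_1}(P,V)+\hat d^{\,\alpha_1}(P,V')\bigr)\Bigr\}.
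\end{align*}
Both equal $1$ if there are no pivots. Given large $\alpha_1$-sketches of the pivots, they can be computed from small $\alpha_1$-sketches of $V$ and $V'$. All random choices made in Algorithm~\ref{alg:compare} are fresh and independent.

\begin{algorithm}[ht]
\caption{\textsc{Compare$(i,\cL,\cR)$}}\label{alg:compare}
If $i=1$, read the segments of the nodes in $\cL$ and the segments in $\cR$, and return $U=d$. Otherwise:
\begin{enumerate}
\item Open these segments. Let $\cC$ be the set of subsegments of the segments in $\cR$.
\item \emph{Pivots.} Make each member of $\cC$ a pivot segment with probability $B^{-3/4}$. The nodes of the pivot segments are the pivots. Take their large $\alpha_1$-sketches.
\item \emph{First estimate.} Draw a $1$-design $(I,J,\est)$ on $\Z_N$. Take small $\alpha_1$-sketches of $W_j$ for $W\in\cL$ and $j\in I$, and of $W'_{j'}$ for $W'$ a node of $\cR$ and $j'\in J$. Set
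\[
U(W,W')=\est\bigl((\pi(W_j,W'_{j'}))_{j,j'}\bigr)+\xi.
\]
\item \emph{Recursion.}
\begin{enumerate}
\item For each $W\in\cL$, repeat the following trial: pick a uniform $j$, take the small $\alpha_1$-sketch of $W_j$, and \emph{mark} $(W,j)$ with probability $\rho(W_j)$. Stop after $M$ successful trials or $10EM$ trials in all. Let $\cL'=\{W_j:(W,j)\text{ is marked}\}$.
\item Put each member of $\cC$ in $\cR'$ with probability $B^{-1/2}$.
\item Let $U'=\textsc{Compare}(i-1,\cL',\cR')$.
\end{enumerate}
\item \emph{Candidates.} For each marked $(W,j)$, list the $E\theta$ nodes $V'$ of $\cR'$ with the smallest $U'(W_j,V')$, or all of them if there are fewer. Whenever a listed node is the child $W'_{j'}$ of a node $W'$ of $\cR$, declare $(W,W',j'-j)$ a \emph{candidate}.
\item \emph{Verification.} Pick uniform $j_1,\dots,j_k\in\Z_N$, and take large $\alpha_2$-sketches of $W_{j_1},\dots,W_{j_k}$ for all $W\in\cL$. For each candidate $(W,W',s)$, take small $\alpha_2$-sketches of the nodes $W'_{j_t+s}$, and replace $U(W,W')$ by the following number if it is smaller:
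\[
\frac{\|s\|}N+\frac1k\sum_{t=1}^k\hat d^{\,\alpha_2}(W_{j_t},W'_{j_t+s})+\xi.
\]
\item Return $U$.
\end{enumerate}
\end{algorithm}

\subsection{Analysis (proof of Theorem~\ref{th:window})}
We first bound the number of queries, and then the quality of the output.

\begin{lemma}\label{lm:cost}
For any fixed hierarchy and designs, good or not, the expected number of queries of \textsc{Compare$(i,\cL,\cR)$} is at most $3^i\Lambda\sqrt{\ell_1\ell_i}\,(|\cL|+|\cR|)$.
\end{lemma}
\begin{proof}
For $i=1$ each segment has length at most $\Lambda\ell_1$. Let $i\ge2$ and $\omega=\omega_{i-1}$. Each marked pair yields at most $E^2\theta$ candidates. So the expected cost outside the recursive call, per member of $\cL$ or $\cR$, is bounded as follows.
\[
\begin{array}{ll}
\text{Step 1:}&\Gamma B^2\le\Gamma\sqrt{\ell_{i-1}}\le\omega,\\[2pt]
\text{Step 2:}&2B\cdot B^{-3/4}\cdot E\cdot\alpha_1\omega=2EB^{3/8}\omega,\\[2pt]
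\text{Step 3:}&E\cdot2k\sqrt N\cdot\omega/\alpha_1=2kE^{3/2}B^{3/8}\omega,\\[2pt]
\text{Step 4(a):}&10EM\cdot\omega/\alpha_1\le20EB^{3/8}\omega,\\[2pt]
\text{Step 6, large sketches:}&k\alpha_2\omega=kB^{3/8}\omega,\\[2pt]
\text{Step 6, small sketches:}&M\cdot E^2\theta\cdot k\omega/\alpha_2\le4kE^2\Gamma B^{3/8}\omega.
\end{array}
\]
Each line is at most $\Gamma^2B^{3/8}\omega$. By Lemma~\ref{lm:scales} we have $\Gamma^{i+3}\le B^{1/8}$, so the sum is at most
\[
\Gamma^3B^{3/8}\omega=\Gamma^{i+3}B^{3/8}\sqrt{\ell_0\ell_{i-1}}\le\sqrt{\ell_0\ell_i}.
\]
Next, $|\cL'|\le2\sqrt B|\cL|$ and $\E|\cR'|=2\sqrt B|\cR|$. By induction, the recursive call costs in expectation at most $2\cdot3^{i-1}\Lambda\sqrt{\ell_1\ell_i}\,(|\cL|+|\cR|)$. Adding the two bounds proves the lemma.
\end{proof}

In the next two lemmas the hierarchy and the designs are fixed and good. The first one explains why a short list suffices in Step 5. Call a segment of $\cC$ \emph{near} a node $V$ if it carries a node $V'$ with $d(V,V')<\rho(V)-\eta$.

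\begin{lemma}\label{lm:near}
For each node $V$ of level $i-1$, the probability that more than $\theta$ segments of $\cR'$ are near $V$ is at most $n^{-10}$.
\end{lemma}
\begin{proof}
Order $\cC$ by the least distance from $V$ to a node of the segment. This order does not depend on the random choices of the procedure, and the near segments form an initial part of it. No pivot segment is near, because $\rho(V)\le d(P,V)+\eta$ for every pivot $P$.

Call a segment \emph{selected} if it is a pivot segment or belongs to $\cR'$. If more than $\theta$ segments of $\cR'$ are near, then none of the first $\theta$ selected segments is a pivot segment. Given the set of selected segments, each is a pivot segment independently with probability at least $B^{-3/4}/(2B^{-1/2})$. So the probability in question is at most $\exp(-\theta B^{-1/4}/2)\le e^{-\Gamma/2}\le n^{-10}$.
\end{proof}

\begin{lemma}\label{lm:compare}
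The output $U$ of \textsc{Compare$(i,\cL,\cR)$} has the following properties.
\begin{enumerate}[label=(\alph*)]
\item With probability at least $1-in^{-8}$, we have $U(W,W')\ge d(W,W')$ for all pairs.
\item For each fixed pair, $U(W,W')\le10^i\,(d(W,W')+\eta)$ with probability at least $5^{-i}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The case $i=1$ is trivial, so let $i\ge2$. Call a run \emph{regular} if the following four conditions hold.
\begin{enumerate}[label=(R\arabic*)]
\item In Step 3, $\est$ is within $\xi$ of $\val$ on each of the matrices $(\pi(W_j,W'_{j'}))$.
\item For all $W,W',s$, the averages $\frac1k\sum_td(W_{j_t},W'_{j_t+s})$ and $\frac1N\sum_jd(W_j,W'_{j+s})$ differ by at most $\xi$.
\item No node of level $i-1$ has more than $\theta$ near segments in $\cR'$.
\item $U'\ge d$ on all pairs of the recursive call.
\end{enumerate}
The design of Step 3 is independent of the pivots, so (R1) fails with probability at most $n^{-16}$ by Lemma~\ref{lm:design}. The same bound holds for (R2) by Hoeffding's inequality. Lemma~\ref{lm:near} bounds the failure probability of (R3) by $n^{-9}$, and induction bounds that of (R4) by $(i-1)n^{-8}$. So a run is regular with probability at least $1-in^{-8}$.

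The triangle inequality and~\eqref{eq:sketch} give $\pi\ge d$. Hence, in a regular run, every value assigned to $U(W,W')$ in Step 3 or Step 6 is at least $d(W,W')$. This proves (a).

For (b), fix $W,W'$ and an optimal shift $s$ for them. Write
\[
d_*=d(W,W'),\qquad\delta_j=d(W_j,W'_{j+s}),\qquad K=10^{i-1}.
\]
Condition on the pivots, and let $\bar\rho$ be the average of $\rho(W_j)$ over $j\in\Z_N$. In each of the two cases below we find an event of conditional probability at least $\frac14\cdot5^{-(i-1)}$ on which every regular run satisfies the bound in (b). This suffices, because $\frac14\cdot5^{-(i-1)}-in^{-8}\ge5^{-i}$.

\medskip\noindent\textit{Case 1: $\bar\rho<4K(d_*+\eta)$.}
We claim that $\pi(W_j,W'_{j+s})\le2\rho(W_j)+\delta_j+\eta$ for all $j$. This is clear if $\rho(W_j)=1$. Otherwise let $P$ be a pivot that attains $\rho(W_j)$. Then
\[
\hat d^{\,\alpha_1}(P,W'_{j+s})\le d(P,W_j)+\delta_j+\eta\le\rho(W_j)+\delta_j+\eta,
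\]
and the claim follows. So in every regular run Step 3 already gives
\[
U(W,W')\le d_*+2\bar\rho+\eta+2\xi\le10K(d_*+\eta).
\]

\medskip\noindent\textit{Case 2: $\bar\rho\ge4K(d_*+\eta)$.}
Call $j$ \emph{useful} if $\rho(W_j)>K(\delta_j+\eta)+\eta$. The sum of $\rho(W_j)$ over the other indexes is at most $2KN(d_*+\eta)\le N\bar\rho/2$.

Ignore for a moment the limit on the number of trials in Step 4(a). The $M$ successful trials for $W$ are then independent, and each yields $j$ with probability $\rho(W_j)/(N\bar\rho)\le1/(4B)$. Each yields a useful index with probability at least $1/2$.

Let $Z$ be the number of distinct segments that carry a node $W'_{j+s}$ with $j$ useful and $(W,j)$ marked. A segment carries at most $E$ children of $W'$. So, whatever happened before, each successful trial increases $Z$ with probability at least $\frac12-\frac{ME}{4B}\ge\frac13$. The set $\cR'$ is independent of the pivots and of the marks. Therefore it misses all $Z$ segments with probability
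\[
\E\bigl[(1-B^{-1/2})^Z\bigr]\le\Bigl(1-\frac1{3\sqrt B}\Bigr)^M\le e^{-1/3}<0.72.
\]
The expected number of trials is $M/\bar\rho\le EM/4$, so the limit is exceeded with probability at most $1/40$. Altogether, with probability more than $1/4$ there is a useful $j$ such that $(W,j)$ is marked and $W'_{j+s}$ is a node of $\cR'$.

Condition on all choices made before the recursive call, and fix the least such $j$. By induction, with probability at least $5^{-(i-1)}$,
\[
U'(W_j,W'_{j+s})\le K(\delta_j+\eta)<\rho(W_j)-\eta.
\]
Suppose that this happens in a regular run. By (R4), every node $V'$ of $\cR'$ with $U'(W_j,V')\le U'(W_j,W'_{j+s})$ belongs to a segment near $W_j$. By (R3) there are at most $E\theta$ such nodes. So $W'_{j+s}$ is listed in Step 5, and $(W,W',s)$ is a candidate. By (R2) and~\eqref{eq:sketch}, Step 6 gives $U(W,W')\le d_*+\eta+2\xi\le10K(d_*+\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:window}]
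Let $W=(X,0)$ and $W'=(Y,0)$. Their words are the two windows to be compared. Keeping the hierarchy and the designs fixed, run \textsc{Compare$(r,\{W\},\{Y\})$} independently $\lceil3\cdot5^r\ln n\rceil$ times. Accept if and only if some run returns $U(W,W')\le\gamma/2$.

By Lemmas~\ref{lm:scales} and~\ref{lm:cost}, the expected number of queries is
\[
O\bigl(15^r\Lambda\sqrt{\ell_1\ell}\,\log n\bigr)=\sqrt\ell\,(\gamma^{-1}\log n)^{O(1)}.
\]

Assume that the hierarchy and the designs are good. Suppose first that $\word(W)\approx_{7\eta\ell}\word(W')$. Lemma~\ref{lm:complete}(a) bounds $\varphi(W)$ and $\varphi(W')$ by $2^r/(\gamma\Lambda)\le\eta$, so Lemma~\ref{lm:complete}(b) gives $d(W,W')\le(22r+16)\eta$. By Lemma~\ref{lm:compare}(b), except with probability $n^{-3}$ some run returns
\[
U(W,W')\le10^r(22r+17)\eta\le\gamma/2,
\]
where the last inequality is~\eqref{eq:eta}.

Suppose next that $\del(\word(W),\word(W'))>\gamma$. Then $d(W,W')>\gamma-13r\eta>\gamma/2$ by Lemma~\ref{lm:sound}. By Lemma~\ref{lm:compare}(a) and a union bound, except with probability $n^{-3}$ no run returns a value of at most $\gamma/2$. In both cases the total error is at most $2n^{-9}+n^{-3}\le n^{-2}$.
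\end{proof}

\section{Lower bounds for non-adaptive testers}\label{sec:lower}
\begin{theorem}\label{th:lower}
Every non-adaptive $\frac1{100}$-tester for \textsc{$D_m$-membership$(n)$} with $m\ge2$, or for \textsc{Truestring equivalence$(n)$}, makes $\Omega(\sqrt{n\log n})$ queries.
\end{theorem}

We treat $D_m$ first. In this section $N=\lfloor n/4\rfloor$, and we call a copy of $(_0\,)_0$ a \emph{filler}.

\begin{definition}[Positive and negative distributions]
Choose $u\in\{0,1\}^N$ and $s\in\{0,\dots,N-1\}$ uniformly and independently. In $\cD_P$ let $v=u$, and in $\cD_N$ let $v\in\{0,1\}^N$ be uniform and independent of $u$ and $s$. The input $T$ consists of $(_{u_1}\cdots(_{u_N}$, then $s$ fillers, then $)_{v_N}\cdots)_{v_1}$, and then $n/2-N-s$ fillers.
\end{definition}

\begin{lemma}\label{lm:far}
Every input drawn from $\cD_P$ is in $D_m$. An input drawn from $\cD_N$ is $\frac1{100}$-far from $D_m$ with probability $1-o(1)$.
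\end{lemma}
\begin{proof}
The first statement is clear. Let $t=\lfloor n/100\rfloor\le N/20$, and suppose that $T$ is within distance $t$ of a member of $D_m$. Take the matching of that member and discard the pairs that touch a changed position. This gives a non-crossing matching of $T$, in which each pair is an opening parenthesis followed by a closing one of the same type, and at most $2t$ positions are unpaired.

Consider the two characters of a filler. If they are not paired with each other, then at most one of them is paired, as otherwise the two pairs would cross. So deleting a filler does not increase the number of unpaired positions. After all fillers are deleted, the matching shows that $\LCS(u,v)\ge N-t$. Under $\cD_N$ this has probability at most
\[
\binom Nt^2\,2^{-(N-t)}\le2^{(2H(1/20)-19/20)N}=o(1),
\]
where $H$ is the binary entropy function and $H(1/20)<0.29$.
\end{proof}

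\begin{lemma}\label{lm:close}
Let $Q$ be a fixed set of $q$ positions, with $q^2\le(N\log N)/100$. The distributions of $T|_Q$ under $\cD_P$ and $\cD_N$ have variation distance at most $1/25+o(1)$.
\end{lemma}
\begin{proof}
Given $s$, the queried pairs that read $u_i$ and $v_i$ for the same $i$ form the matching
\[
\mathcal M_s=\{(i,y)\in Q\times Q:\ i\le N,\ i+y=2N+2s+1\}.
\]
A pair belongs to at most one $\mathcal M_s$. So at most $4q^2/\log N\le N/25$ shifts have $|\mathcal M_s|>\frac14\log N$. Discard these shifts.

Each query $y>N$ falls in one of three zones: the first run of fillers, the encoding of $v$, or the second run of fillers. As $s$ grows, its zone changes at most twice. Group the remaining shifts into classes on which the zones of all queries are constant. There are at most $2q+1$ classes, so those of size less than $N^{1/3}$ contain $o(N)$ shifts in total. Discard these too.

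The shift has the same distribution under $\cD_P$ and $\cD_N$. It therefore suffices to show that the distance is $o(1)$ conditioned on $s\in A$, uniformly over the remaining classes $A$.

Under this condition the answers inside the fillers are fixed. Encode the types of the other answers as signs $z_y\in\{-1,1\}$. Under $\cD_N$ the vector $z$ is uniform. Under $\cD_P$ its density with respect to the uniform distribution is
\[
\Phi=\frac1{|A|}\sum_{s\in A}\Phi_s,\qquad\text{where}\quad\Phi_s=\prod_{(i,y)\in\mathcal M_s}(1+z_iz_y).
\]
For uniform $z$, expanding the products shows that $\E[\Phi_s\Phi_{s'}]$ is the number of pairs of a subset of $\mathcal M_s$ and a subset of $\mathcal M_{s'}$ that cover the same positions. Two such subsets have the same size $b$. Summing the covered positions gives $b(2N+2s+1)=b(2N+2s'+1)$, so $b=0$ or $s=s'$. Hence $\E[\Phi_s\Phi_{s'}]=1$ for $s\ne s'$, while $\E[\Phi_s^2]=2^{|\mathcal M_s|}\le N^{1/4}$. It follows that
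\[
\E[(\Phi-1)^2]\le N^{1/4}/|A|\le N^{-1/12}.
\]
By the Cauchy--Schwarz inequality, the conditional distance $\frac12\E|\Phi-1|$ is at most $N^{-1/24}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
By Lemma~\ref{lm:far}, the acceptance probabilities of a tester under $\cD_P$ and $\cD_N$ differ by at least $1/3-o(1)$. The same then holds for some fixing of its coins. Lemma~\ref{lm:close} rules this out unless $q^2>(N\log N)/100$.

For \textsc{Truestring equivalence}, take $N=\lfloor n/2\rfloor$, draw $u,v,s$ as before, and use the strings $u\,{\diamond}^{n-N}$ and ${\diamond}^{s}\,v\,{\diamond}^{n-N-s}$. If changing $t\le2n/100\le N/20$ characters makes them equivalent, then $\LCS(u,v)\ge N-t$. So the bound in Lemma~\ref{lm:far} applies. In Lemma~\ref{lm:close}, the matching $\mathcal M_s$ now consists of the queried pairs $(i,y)$, with $i\le N$ in the first string and $y$ in the second, such that $y-i=s$. The proof is unchanged, except that we sum the covered positions of the second string and subtract those of the first.
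\end{proof}

\begin{thebibliography}{99}
\bibitem{AKNS01} N.~Alon, M.~Krivelevich, I.~Newman, and M.~Szegedy. Regular languages are testable with a constant number of queries. \emph{SIAM Journal on Computing}, 30(6), 2001.

\bibitem{AKO10} A.~Andoni, R.~Krauthgamer, and K.~Onak. Polylogarithmic approximation for edit distance and the asymmetric query complexity. In \emph{FOCS}, 2010.

\bibitem{Batu03} T.~Batu, F.~Erg\"un, J.~Kilian, A.~Magen, S.~Raskhodnikova, R.~Rubinfeld, and R.~Sami. A sublinear algorithm for weakly approximating edit distance. In \emph{STOC}, 2003.

\bibitem{BEGHS18} M.~Boroujeni, S.~Ehsani, M.~Ghodsi, M.~HajiAghayi, and S.~Seddighin. Approximating edit distance in truly subquadratic time: Quantum and MapReduce. In \emph{SODA}, 2018.

\bibitem{BR20} J.~Brakensiek and A.~Rubinstein. Constant-factor approximation of near-linear edit distance in near-linear time. In \emph{STOC}, 2020.

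\bibitem{CDGKS18} D.~Chakraborty, D.~Das, E.~Goldenberg, M.~Kouck\'y, and M.~Saks. Approximating edit distance within constant factor in truly sub-quadratic time. In \emph{FOCS}, 2018.

\bibitem{FMS18} E.~Fischer, F.~Magniez, and T.~Starikovskaya. Improved bounds for testing Dyck languages. In \emph{SODA}, 2018. arXiv:1707.06606.

\bibitem{GGR98} O.~Goldreich, S.~Goldwasser, and D.~Ron. Property testing and its connection to learning and approximation. \emph{Journal of the ACM}, 45(4), 1998.

\bibitem{JPR26} T.~Jackman, D.~Palit, and S.~Raskhodnikova. Query complexity of testing structured parenthesis languages. arXiv:2609.37431, 2026. To appear in \emph{SODA} 2027.

\bibitem{KS20} M.~Kouck\'y and M.~Saks. Constant factor approximations to edit distance on far input pairs in nearly linear time. In \emph{STOC}, 2020.

\bibitem{PRR03} M.~Parnas, D.~Ron, and R.~Rubinfeld. Testing membership in parenthesis languages. \emph{Random Structures \& Algorithms}, 22(1), 2003.

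\bibitem{RS96} R.~Rubinfeld and M.~Sudan. Robust characterizations of polynomials with applications to program testing. \emph{SIAM Journal on Computing}, 25(2), 1996.

\bibitem{Str26} H.~Strauss. Near-optimal bounds for testing residual-string equality and parenthesis languages. arXiv:2609.35746, 2026.
\end{thebibliography}
\end{document}
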